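\documentclass{amsart}
\usepackage{amscd,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}
\title{The cubical model of a fibration by transport along polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Kadeishvili and Saneblidze that
the total space of a fibre bundle over a simply connected base is modelled
by a cubical twisted Cartesian product. The truncating twisting function
and the comparison map both come from one closed formula, a product of
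transports along the sides of a polygon in a simplex. Loop spaces do not
occur. In particular, the homomorphism from the loop space of the base to
the structure group, assumed in the original proof, is not needed.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a direct proof of the main theorem of Kadeishvili and
Saneblidze \cite[Theorem 6.1]{KS}. To a principal $G$-bundle $P\to Y$ over a
simply connected space, that theorem attaches a \emph{truncating twisting
function} $\tau$ from the Eilenberg subcomplex $\Sing^1Y$ to the singular
cubical set $\Sing^IG$. It asserts that for every $G$-space $F$ there is a
cubical map
\[
\Sing^1Y\times_\tau\Sing^IF\longrightarrow\Sing^I(P\times_GF)
\]
which is an isomorphism on homology. The chains on the left form a twisted
tensor product. Being the chains of a cubical set, they also carry a strictly
coassociative diagonal.

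Earlier constructions of this kind ask for a strict action of loops on the
fibre. Brown \cite{Brown} works with weakly transitive lifting functions,
which he obtains by replacing the fibration; see \cite{GH} for a recent
account. Kadeishvili and Saneblidze first construct cubical models of the
loop space and the path space, and compare them with the Moore path fibration
by an induction over simplices. They then pass to $P$ by means of a
homomorphism of monoids $\Omega Y\to G$. Franz
\cite[Introduction, footnote]{Franz1} has pointed out that the existence of
the map used in this last step is doubtful. He obtains a coalgebra model for
\emph{simplicial} bundles instead. His proof is a combinatorial analysis of
Szczarba's operators, and the homology isomorphism is taken from Szczarba's
theorem \cite{Szczarba}. For a more conceptual treatment of Szczarba's
twisting cochain, by way of the triangulated cubical cobar construction, see
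Minichiello, Rivera and Zeinalian \cite{MRZ} and Franz \cite{Franz2}.

Our observation is that no compatibility between transport and composition of
paths is required. A point $t$ of the cube $I^n$ determines a polygon
$a_0,\dots,a_n$ in the simplex $\Delta^n$. Choose any continuous equivariant
transport $T$ along straight segments which is the identity on constant
segments, and set
\[
\lambda_\sigma(t)=T_\sigma(a_0,a_1)\,T_\sigma(a_1,a_2)\cdots
T_\sigma(a_{n-1},a_n)\,e
\]
for a singular simplex $\sigma$ and a base point $e\in P$. When $t_i=1$ one
factor drops out, and when $t_i=0$ the product splits in two. These are
exactly the face rules of the twisted Cartesian product. So $\tau(\sigma)$ can
be defined as the face $t_1=0$ of $\lambda_\sigma$, and the comparison map
sends $(\sigma,y)$ to $[\lambda_\sigma,y]$ (Section \ref{function}). Each
$\lambda_\sigma$ also trivializes the bundle over an open cell. The homology
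isomorphism therefore follows from excision and the five lemma (Theorem
\ref{main}).

The proof uses no loop or path fibration, cobar construction, acyclic models
or spectral sequence, and the construction of $\tau$ involves no induction.
From \cite{KS} we take only definitions. The textbook facts on which we rely
are listed in \ref{facts}.

The ingredients have classical sources. Cubes of broken paths in a simplex go
back to Adams \cite{Adams}. The map $t\mapsto a_0$ is a form of Serre's
projection of a cube onto a simplex \cite{Serre}, and it is also used in
\cite{KS}. Milnor \cite{Milnor1} multiplies slicing functions along a chain of
points in order to map his loop group to $G$, and the formula above adapts
that idea to cubes. Transport over cubes of paths appears in the smooth
setting in the work of Chen \cite{Chen} and Igusa \cite{Igusa}, and for
fibrations in that of Stasheff \cite{Stasheff}. The comparison over the
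skeleta of the base is the usual one from the homology theory of bundles over
cell complexes.

\section{Notation and preliminaries}

\subsection{Simplices and cubes}
The vertices of $\Delta^n$ are $v_0,\dots,v_n$. For an $n$-simplex $\sigma$,
the face spanned by $v_i,v_{i+1},\dots,v_j$ is written $\sigma[i,j]$. For a
based space $Y$, the simplicial set $\Sing^1Y$ consists of the singular
simplices which are constant at the base point on the $1$-skeleton. It is
$1$-reduced: it has one vertex $*$ and one edge $s_0*$.

The cubical set $\Sing^IZ$ consists of all maps $I^n\to Z$. The face operator
$d_i^\epsilon$ sets the $i$-th coordinate equal to $\epsilon\in\{0,1\}$, and
the degeneracy $\eta_i$ inserts a dummy $i$-th variable. We write $C^\Box_*$
for integral cubical chains modulo degenerate cubes, with differential
$\sum(-1)^i(d_i^0-d_i^1)$. The complex $C_*^\Box(Z)=C^\Box_*(\Sing^IZ)$
computes singular homology \cite{Massey}.

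Let $G$ be a topological group with unit $e$. If $G$ acts on a space, cubes
are multiplied by the rule $(g\cdot y)(t,u)=g(t)y(u)$ for a left action, and
similarly for a right action. Thus $\Sing^IG$ is a monoidal cubical set, and
it acts on $\Sing^IF$ for every left $G$-space $F$.

\subsection{Truncating twisting functions and twisted Cartesian products}
\label{defs}
We recall Definitions 4.1 and 4.2 of \cite{KS} in the case needed. Let $X$ be
a $1$-reduced simplicial set, $Q=\Sing^IG$ and $L=\Sing^IF$.

\begin{definition}
A \emph{truncating twisting function} is a family of maps
$\tau:X_n\to Q_{n-1}$, $n\ge1$, such that $\tau(s_0*)=e$ and, for
$\sigma\in X_n$ and $0<i<n$,
\begin{equation}\label{axioms}
d_i^0\tau(\sigma)=\tau(\sigma[0,i])\cdot\tau(\sigma[i,n]),\qquad
d_i^1\tau(\sigma)=\tau(\partial_i\sigma),
\end{equation}
and $\tau(s_n\sigma)=\eta_n\tau(\sigma)$ for every $\sigma\in X_n$, $n\geq1$.
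\end{definition}

\begin{definition}
The \emph{twisted Cartesian product} $X\times_\tau L$ is the cubical set
generated by the pairs $(\sigma,y)\in X_n\times L_q$, of dimension $n+q$,
with
\begin{equation}\label{product}
\begin{aligned}
d_i^0(\sigma,y)&=(\sigma[0,i-1],\ \tau(\sigma[i-1,n])\cdot y),&
d_i^1(\sigma,y)&=(\partial_{i-1}\sigma,\,y),\\
d^\epsilon_{n+j}(\sigma,y)&=(\sigma,\,d_j^\epsilon y),&
\eta_{n+j}(\sigma,y)&=(\sigma,\,\eta_jy)
\end{aligned}
\end{equation}
for $1\le i\le n$ and $j\geq 1$. The degeneracies in the first $n$ directions
are adjoined formally, subject to the cubical identities.
\end{definition}

These rules are consistent. Indeed, by \eqref{axioms}, fixing several of the
first $n$ coordinates has the same effect in any order. One deletes the
vertices $v_{i-1}$ with $t_i=1$, cuts what remains at the vertices $v_{i-1}$
with $t_i=0$ into pieces $\sigma_0,\dots,\sigma_k$, and obtains
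$(\sigma_0,\tau(\sigma_1)\cdots\tau(\sigma_k)\cdot y)$. The identities which
involve the other coordinates hold because the action is cubical.

The nondegenerate cubes of $X\times_\tau L$ are the pairs $(\sigma,y)$ with
$\sigma$ arbitrary and $y$ nondegenerate. To define a cubical map on
$X\times_\tau L$, it suffices to define it on pairs, compatibly with
\eqref{product}.

\subsection{Standard facts}\label{facts}
All bundles are locally trivial. We denote by $|X|$ the geometric realization
of $X$. We denote by $\|X\|$ the realization formed with face maps only; it is
a CW complex with one cell for each simplex, degenerate or not. Besides
excision and exact sequences, we use the following.

\begin{enumerate}
\item[(A)] The pull-backs of a numerable principal bundle along homotopic maps
are isomorphic. Every principal bundle over a CW complex is numerable, since
CW complexes are paracompact. See \cite{Dold} and \cite[Chapter 4]{Husemoller}.

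\item[(B)] If $Y$ is simply connected and $X=\Sing^1Y$, the natural maps
\[
\|X\|\to|X|\to|\Sing Y|\to Y
\]
are weak homotopy equivalences. See, respectively,
\cite[Proposition A.1]{Segal}, \cite[\S8]{May} and \cite{Milnor2}.

\item[(C)] If a fibre bundle is pulled back along a weak homotopy equivalence,
the map of total spaces is a weak homotopy equivalence (compare the homotopy
sequences). Hence it is an isomorphism on homology.

\item[(D)] The assignment $y\mapsto\Id_{I^n}\times y$ induces isomorphisms
\[
H_q(F)\to H_{n+q}(I^n\times F,\,\partial I^n\times F).
\]
This is the K\"unneth formula for the pair $(I^n,\partial I^n)$; see
\cite{Massey}.
\end{enumerate}

\section{The twisting function of a principal bundle}\label{function}

Let $\pi:P\to Y$ be a principal $G$-bundle over a based space, and let
$X=\Sing^1Y$. Write $P_b=\pi^{-1}(b)$. We identify the fibre over the base
point with the right $G$-space $G$, so that $e\in G\subset P$.

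\subsection{Polygons in a simplex}\label{polygons}
The \emph{polygon} of $t\in I^n$ is the sequence of points
$a_0,\dots,a_n\in\Delta^n$ given by
\[
a_n=v_n,\qquad a_{i-1}=(1-t_i)\,v_{i-1}+t_i\,a_i .
\]
Three properties can be read off from this definition. In the first two, write
$t=(t',t_i,t'')$.
\begin{enumerate}
\item[(a)] If $t_i=1$, then $a_{i-1}=a_i$. Dropping this repetition leaves the
polygon of $(t',t'')$ in the face opposite to $v_{i-1}$.
\item[(b)] If $t_i=0$, then $a_{i-1}=v_{i-1}$. The points $a_0,\dots,a_{i-1}$
form the polygon of $t'$ in the face $[v_0,\dots,v_{i-1}]$. The points
$a_{i-1},\dots,a_n$ form the polygon of $(0,t'')$ in the face
$[v_{i-1},\dots,v_n]$.
\item[(c)] The projection $\Delta^{n+1}\to\Delta^n$ which identifies the last
two vertices takes the polygon of $(t,t_{n+1})$ to $a_0,\dots,a_n,a_n$.
\end{enumerate}
Define $\psi:I^n\to\Delta^n$ by $\psi(t)=a_0$. The barycentric coordinates
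$x_j$ of $\psi(t)$ satisfy $x_j+\dots+x_n=t_1\cdots t_j$. Solving for the
$t_j$ gives the first half of the next property, and (a), (b) give the second.
\begin{enumerate}
\item[(d)] $\psi$ maps the open cube homeomorphically onto the open simplex,
and it maps $\partial I^n$ into $\partial\Delta^n$.
\end{enumerate}

\subsection{Transport along segments}

\begin{lemma}\label{transport}
For $\sigma\in X_n$ and $a,b\in\Delta^n$ there are $G$-equivariant maps
\[
T_\sigma(a,b):P_{\sigma(b)}\to P_{\sigma(a)},
\]
jointly continuous in $a$, $b$ and the point of $P$, such that
\[
T_\sigma(a,a)=\Id,\qquad
T_{\sigma\theta}(a,b)=T_\sigma(\theta a,\theta b)
\]
for every order preserving simplicial map $\theta:\Delta^m\to\Delta^n$. (In
the second formula $a,b\in\Delta^m$.)
\end{lemma}

\begin{proof}
Pull $P$ back to the CW complex $|X|$, keeping the same notation for its
fibres. The evaluations at $0$ and $1$ are homotopic maps from the space of
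paths $|X|^I$ to $|X|$. By (A) they induce isomorphic bundles. An isomorphism
between these is a continuous family of equivariant homeomorphisms
$S(\gamma):P_{\gamma(1)}\to P_{\gamma(0)}$. Let $\gamma_0$ be the constant
path at $\gamma(0)$, and put $T(\gamma)=S(\gamma_0)^{-1}S(\gamma)$. Then
$T(\gamma)=\Id$ for constant $\gamma$.

Now let $T_\sigma(a,b)=T(\gamma)$, where $\gamma$ is the image of the segment
$s\mapsto(1-s)a+sb$ under the map $\Delta^n\to|X|$ defined by $\sigma$. This
path depends continuously on $(a,b)$. The second formula holds because
$\theta$ is affine, so that both sides are defined by the same path in $|X|$.
\end{proof}

Note that we do not ask for $T_\sigma(a,b)T_\sigma(b,c)=T_\sigma(a,c)$.

\subsection{The twisting function}
For $\sigma\in X_n$ define a singular cube $\lambda_\sigma:I^n\to P$ by
\begin{equation}\label{lambda}
\lambda_\sigma(t)=T_\sigma(a_0,a_1)\,T_\sigma(a_1,a_2)\cdots
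T_\sigma(a_{n-1},a_n)\,e,
\end{equation}
where $a_0,\dots,a_n$ is the polygon of $t$. In particular $\lambda_*=e$. We
have $\pi\lambda_\sigma=\sigma\psi$. If $t_1=0$, then $a_0=v_0$, so
$\lambda_\sigma(t)$ lies in the fibre $G$. For $n\ge1$ we may therefore put
\begin{equation}\label{tau}
\tau(\sigma)=d_1^0\lambda_\sigma:I^{n-1}\to G .
\end{equation}

\begin{proposition}\label{faces}
For $\sigma\in X_n$ and $1\le i\le n$,
\begin{equation}\label{lfaces}
d_i^1\lambda_\sigma=\lambda_{\partial_{i-1}\sigma},\qquad
d_i^0\lambda_\sigma=\lambda_{\sigma[0,i-1]}\cdot\tau(\sigma[i-1,n]).
\end{equation}
Moreover $\lambda_{s_n\sigma}=\eta_{n+1}\lambda_\sigma$ for all $n\ge0$, and
$\tau$ is a truncating twisting function.
\end{proposition}

\begin{proof}
By Lemma \ref{transport}, a factor of \eqref{lambda} which belongs to a
repeated point can be omitted, and each factor can be computed in any face
containing its segment. So (a) gives the formula for $d_i^1\lambda_\sigma$. In
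the same way (c) gives the formula for $\lambda_{s_n\sigma}$.

Let $t=(t',0,t'')$ with $t_i=0$. By (b), the last $n-i+1$ factors of
\eqref{lambda} take $e$ to $g=\tau(\sigma[i-1,n])(t'')\in G$, and the first
$i-1$ factors take $e$ to $\lambda_{\sigma[0,i-1]}(t')$. Being equivariant,
the latter take $g=eg$ to $\lambda_{\sigma[0,i-1]}(t')\,g$. This is the
formula for $d_i^0\lambda_\sigma$.

The axioms for $\tau$ follow on applying $d_1^0$. For $0<i<n$ we have
$d_i^\epsilon\tau(\sigma)=d_1^0d_{i+1}^\epsilon\lambda_\sigma$, so
\eqref{lfaces} gives \eqref{axioms}. Finally,
$\tau(s_n\sigma)=d_1^0\eta_{n+1}\lambda_\sigma$, which equals $e$ for $n=0$
and $\eta_n\tau(\sigma)$ for $n\ge1$.
\end{proof}

\begin{example}
For a $2$-simplex the last segment of the polygon lies in an edge, and so
\[
\tau(\sigma)(u)=T_\sigma\bigl(v_0,\,(1-u)v_1+uv_2\bigr)\,e .
\]
The square $\lambda_\sigma$ is constant on its other three sides. Hence this
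loop represents, up to sign, the image of $[\sigma]$ under the boundary map
$\pi_2(Y)\to\pi_1(G)$.
\end{example}

\section{The cubical model of a fibration}

We can now prove the theorem. For a left $G$-space $F$, let $E=P\times_GF$ be
the associated bundle. Its points are the classes $[w,z]$ with $w\in P$ and
$z\in F$, where $[wg,z]=[w,gz]$.

\begin{theorem}\label{main}
Let $G$ be a topological group and $P\to Y$ a principal $G$-bundle over a
simply connected space. Let $\tau:\Sing^1Y\to\Sing^IG$ be the truncating
twisting function \eqref{tau}. For every $G$-space $F$ the formula
\[
f(\sigma,y)(t,u)=[\lambda_\sigma(t),\,y(u)]
\]
defines a cubical map
\[
f:\Sing^1Y\times_\tau\Sing^IF\longrightarrow\Sing^IE
\]
which induces an isomorphism in homology.
\end{theorem}

\begin{proof}
Let $B=\|X\|$, with skeleta $B_n$ and characteristic maps
$\chi_\sigma:\Delta^n\to B$. Let $E'\subset B\times E$ be the pull-back of
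$E$ to $B$, and let $E'_n$ be its part over $B_n$, with $E'_{-1}=\emptyset$.
By (B) and (C), the projection $E'\to E$ is an isomorphism on homology. For
$\sigma\in X_n$ put
\[
\Phi_\sigma:I^n\times F\to E'_n,\qquad
\Phi_\sigma(t,z)=\bigl(\chi_\sigma\psi(t),\,[\lambda_\sigma(t),z]\bigr),
\]
and let $f'(\sigma,y)=\Phi_\sigma\circ(\Id\times y)$. Since $f$ is $f'$
followed by the projection, it suffices to prove both assertions for $f'$.

Properties (a), (b) and formulas \eqref{lfaces} give, with $0$ or $1$ in the
$i$-th place,
\begin{align*}
\Phi_\sigma(t',0,t'',z)&=
\Phi_{\sigma[0,i-1]}\bigl(t',\ \tau(\sigma[i-1,n])(t'')\,z\bigr),\\
\Phi_\sigma(t',1,t'',z)&=\Phi_{\partial_{i-1}\sigma}(t',t'',z).
\end{align*}
So $f'$ respects the first line of \eqref{product}. It respects the second
line because those operators act on $y$ alone. Thus $f'$ defines a cubical map
$X\times_\tau L\to\Sing^IE'$.

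Let $M_n\subset C_*^\Box(X\times_\tau L)$ be the subcomplex spanned by the
pairs $(\sigma,y)$ with $\dim\sigma\le n$. It is mapped into
$C_*^\Box(E'_n)$. We claim that
\begin{equation}\label{graded}
M_n/M_{n-1}\longrightarrow C_*^\Box(E'_n,E'_{n-1})
\end{equation}
is an isomorphism on homology. Put $Z=X_n\times I^n\times F$ and
$A=X_n\times\partial I^n\times F$, where $X_n$ is discrete. The maps
$\Phi_\sigma$ combine to a map $\Phi:(Z,A)\to(E'_n,E'_{n-1})$, and
\eqref{graded} is the composite
\[
M_n/M_{n-1}\longrightarrow C_*^\Box(Z,A)
\overset{\Phi}{\longrightarrow}C_*^\Box(E'_n,E'_{n-1}).
\]
The faces in the first line of \eqref{product} lower the dimension of
$\sigma$. Hence $M_n/M_{n-1}$ is a sum of shifted copies of $C_*^\Box(F)$, one
for each $\sigma\in X_n$. On each copy the first arrow is
$y\mapsto\Id\times y$, so this arrow is an isomorphism on homology by (D).

For the second arrow, note that $\Phi$ restricts to a homeomorphism
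\[
Z\setminus A\to E'_n\setminus E'_{n-1}.
\]
Indeed, by (d) the map $\chi_\sigma\psi$ identifies the open cube with the
open cell of $\sigma$. Over that cell $\lambda_\sigma$ is a section of the
principal bundle, and so it trivializes the associated bundle. Let $c$ be the
centre of $I^n$. Let $V\subset Z$ and $U\subset E'_n$ be the open sets
obtained by removing the fibres over $c$ and over all the points
$\chi_\sigma\psi(c)$, $\sigma\in X_n$, respectively. In the commutative diagram
\[
\begin{CD}
H_*(Z,A)@>>>H_*(Z,V)@<<<H_*(Z\setminus A,\ V\setminus A)\\
@V\Phi_*VV @VVV @VV\cong V\\
H_*(E'_n,E'_{n-1})@>>>H_*(E'_n,U)@<<<
H_*(E'_n\setminus E'_{n-1},\ U\setminus E'_{n-1})
\end{CD}
\]
the horizontal arrows on the right are excision isomorphisms. Those on the
left are isomorphisms by (C), because the punctured cube deformation retracts
onto $\partial I^n$ and the punctured skeleton onto $B_{n-1}$. Hence $\Phi_*$
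is an isomorphism, and the claim follows.

By the five lemma, $M_n\to C_*^\Box(E'_n)$ is now an isomorphism on homology
for every $n$. A compact subset of $B$ lies in a skeleton, so $C_*^\Box(E')$
is the union of the complexes $C_*^\Box(E'_n)$. Homology commutes with
increasing unions, and the theorem is proved.
\end{proof}

The passage to the comultiplicative model is formal. Let $\tilde C_*(X)$ be
the unnormalized chain complex of $X$, and let $*_n$ be the constant
$n$-simplex. By \eqref{product} and $\tau(s_0*)=e$, the complex
$C_*^\Box(X\times_\tau L)$ is the module $\tilde C_*(X)\otimes C_*^\Box(F)$
with the twisted differential
\begin{equation}\label{diff}
d(\sigma\otimes y)=\partial\sigma\otimes y+(-1)^n\sigma\otimes dy
-\sum_{j=0}^{n-2}(-1)^j\,\sigma[0,j]\otimes\tau(\sigma[j,n])\cdot y,
\end{equation}
where $n=\dim\sigma$. The chains of any cubical set form a dg coalgebra under
the Serre diagonal $x\mapsto\sum\pm\, d^0_Jx\otimes d^1_Kx$, where $(J,K)$
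runs over the partitions of the set of coordinates into two subsets
\cite{Serre}. In \cite{KS} the base is represented by the quotient $C_*(Y)$ of
$\tilde C_*(X)$ by the simplices $*_n$, $n>0$. The model descends to this
quotient.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, the differential \eqref{diff} and
the Serre diagonal make $C_*(Y)\otimes C_*^\Box(F)$ a coassociative dg
coalgebra. The map $f$ induces a morphism of dg coalgebras
\[
C_*(Y)\otimes_\tau C_*^\Box(F)\longrightarrow C_*^\Box(E)
\]
which is a chain homotopy equivalence. Its dual, over any commutative ring, is
a quasi-isomorphism of associative dg algebras.
\end{corollary}

\begin{proof}
Let $D$ be spanned by the elements $*_n\otimes y$ with $n>0$. The cubes
$\lambda_{*_n}$ are constant by Proposition \ref{faces}. So $f$ annihilates
$D$, and the last sum in \eqref{diff} vanishes on $D$. Thus $D$ is the
ordinary tensor product of $C_*^\Box(F)$ with the contractible complex spanned
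by the $*_n$, $n>0$. In particular it is an acyclic subcomplex.

It is also a coideal. In a term of the diagonal of $*_n\otimes y$, the first
factor lies in $D$ if $J$ contains none of the first $n$ coordinates, and the
second factor lies in $D$ otherwise. So $f$ induces a morphism of dg
coalgebras on the quotient by $D$, and this is a quasi-isomorphism by Theorem
\ref{main}. Both complexes are free and nonnegatively graded, so it is a chain
homotopy equivalence.
\end{proof}

\begin{remark}
Simple connectivity is assumed in the introduction of \cite{KS}, though not
repeated in their Theorem 6.1; compare \cite{Franz1}. It cannot be dropped: if
$G$ and $F$ are points, the model has the homology of $\Sing^1Y$, whose first
homology group is zero.

For a path connected $Y$ one may instead take for $X$ all simplices with
vertices at the base point. The definitions in \ref{defs} still make sense,
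with $\tau$ allowed to be nontrivial on nonconstant edges, and (B) still
holds. The proofs of Lemma \ref{transport}, Proposition \ref{faces} and
Theorem \ref{main} then apply without change.
\end{remark}

\end{document}
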